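\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hol}{\mathcal{C}^\alpha(q)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{When is Tikhonov regularization MAP estimation?\\ A sharp criterion for infinite-dimensional data}
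\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the modes of a Bayesian posterior distribution, defined through small ball probabilities, exist and agree with the minimizers of the Tikhonov functional. The prior is a Gaussian measure on a separable Banach space. The data are infinite-dimensional, with Gaussian, Laplacian or heavy-tailed noise, and the forward mapping is only Hölder continuous, with exponent $\alpha\in(0,1]$. Let $H(\eps)$ be the metric entropy of the Cameron--Martin unit ball. We show that strong modes almost surely exist and coincide with the Tikhonov minimizers for every such forward mapping if and only if
\[ \int_0^1 \big(\eps^{2\alpha}H(\eps)\big)^{1/(2-\alpha)}\,\frac{\di\eps}{\eps}<\infty . \]
For $\alpha=1$, the almost sure statement assumes that the small ball probabilities of the prior are not doubly exponentially small. If the integral diverges, then even weak modes can fail to exist. The likelihoods in question may be essentially unbounded on every ball. We control them by a refinement of Anderson's inequality that holds for every measurable likelihood and every radius. As an illustration, we find the exact smoothness of the prior that is needed for MAP estimation in edge detection.
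\end{abstract}

\section{Introduction}

A maximum a posteriori (MAP) estimate summarizes a posterior distribution by its most likely point. In inverse problems with a Gaussian prior, it is computed by minimizing a Tikhonov functional, the sum of the negative log-likelihood and a quadratic penalty. On a function space, however, there is no Lebesgue density to maximize. Dashti, Law, Stuart, and Voss \cite{DLSV} therefore defined a mode as a point around which small balls have asymptotically maximal probability. Whether Tikhonov minimizers have this property is the basic question about nonparametric MAP estimation.

The approach of \cite{DLSV} was completed for Hilbert spaces by Kretschmann \cite{Kre} and by Klebanov and Wacker \cite{KW}, who also treated diagonal priors on $\ell^p$. The most general published result for Gaussian priors that we know of is due to Lambley \cite{Lam}. It gives a positive answer in every separable Banach space if the negative log-likelihood is continuous and satisfies a lower bound. Other notions of a mode are studied in \cite{HB,AKLS,KLS}, and non-Gaussian priors in \cite{ABDH,LST}.

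Continuity of the likelihood is a serious restriction when the data are infinite-dimensional, which is the case that motivated \cite{Kre}. If $F(u)$ is observed in white noise $\eta$, then the log-likelihood contains the Gaussian process $u\mapsto\langle\eta,F(u)\rangle$. This process is unbounded on every ball whose image under $F$ is not relatively compact. Accordingly, \cite{Kre} requires $F$ to be locally Lipschitz continuous into a smaller space on which the noise acts as a bounded functional. Many forward mappings have no such smoothing property. Those of geometric problems, in which the unknown describes an interface, are often not even Lipschitz continuous. The posterior distribution is well defined in these problems, but the results above do not say whether it has a mode.

\subsection{Contributions}

We first prove a two-sided estimate for the posterior probability of a ball (Theorem~\ref{thm:bounds}). It needs no regularity of the likelihood and holds for every radius. It replaces the supremum over all centers, which is the difficult part of the definition of a mode, by an average with respect to a single measure, the prior conditioned on the centered ball. This gives a variational characterization of modes for discontinuous likelihoods that contains the one in \cite{Lam} (Theorem~\ref{thm:modes}).

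Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition for this characterization to hold for all $\alpha$-Hölder forward mappings. The condition is the convergence of an entropy integral, and it is the same for Gaussian, Laplacian, logistic and Cauchy noise. Its precise form contains a mild side condition on small ball probabilities, which we discuss after the theorem. We point out three consequences.
\begin{itemize}
\item If the prior mass of the centered ball of radius $r$ is at least $\exp(-\exp(r^{-a}))$ for some $a<2$ and all small $r$, then Tikhonov regularization is MAP estimation for every Lipschitz forward mapping. No smoothing is needed.
\item On $\ell^p$ with $p>2$, there are a diagonal Gaussian prior and a bounded Lipschitz forward mapping for which the posterior almost surely has no mode.
\item When a $d$-dimensional edge is observed in white noise and the prior has Cameron--Martin space $H^s$, Tikhonov minimizers exist if and only if $s>d$, and then they are the strong modes.
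\end{itemize}

Our tools have well-known origins. Transport inequalities were derived from the Prékopa--Leindler inequality by Maurey \cite{Mau} and by Bobkov and Ledoux \cite{BL}. We follow their argument and add a reflected function to it. Symmetry plays a related role in Fathi's inequality \cite{Fat}. Our chaining lemma is a version for powers of a seminorm of Talagrand's theorem on $2$-convex bodies, see \cite[Sect.~4.1]{Tal} and \cite{vH}. The use of separated trees for lower bounds is also classical \cite{Tal}.

\subsection{Organization of this paper}

Section~\ref{sec:var} contains the estimate for ball probabilities and the variational characterization of modes. Section~\ref{sec:ip} treats inverse problems with infinite-dimensional data and proves the main result. Section~\ref{sec:edge} is devoted to edge detection. The auxiliary lemmas are proved in Appendices~\ref{app:var} and~\ref{app:ip}.

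\section{Variational characterization of modes for measurable likelihoods}
\label{sec:var}

\subsection{Modes and the Onsager--Machlup functional}

Let $X\neq\{0\}$ be a separable Banach space, and let $B_r(x)$ be the open ball with center $x$ and radius $r$. Let $\mu$ be a Borel probability measure on $X$ with full support.

\begin{definition}[\cite{DLSV,HB,AKLS}]
A point $\hat x\in X$ is a \emph{strong mode} of $\mu$ if
\[ \lim_{r\to0}\frac{\mu(B_r(\hat x))}{\sup_{x\in X}\mu(B_r(x))}=1 . \]
It is a \emph{weak mode} if $\limsup_{r\to0}\mu(B_r(x))/\mu(B_r(\hat x))\le1$ for every $x\in X$.
\end{definition}

Strong modes are weak modes. A real function $I$ on a subset of $X$ is an \emph{Onsager--Machlup functional} of $\mu$ if $\mu(B_r(h))/\mu(B_r(h'))\to\exp(I(h')-I(h))$ as $r\to0$ for all $h,h'$ in that subset.

\subsection{Bayesian set-up}

The prior $\mu_0$ is a centered Gaussian measure on $X$ with full support. We denote its Cameron--Martin space by $E$, the norm of $E$ by $|\cdot|$, and the closed unit ball of $E$ by $U$. The set $U$ is compact in $X$. We refer to \cite{Bog} for this and other standard facts about Gaussian measures. We set
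\[ \nu_r:=\mu_0(\,\cdot\mid B_r(0)),\qquad \varphi(r):=-\log\mu_0(B_r(0)). \]
Since $\mu_0$ is log-concave, $\varphi$ is convex and hence continuous on $(0,\infty)$. It decreases from $\infty$ to $0$.

Let $\Phi\colon X\to\R$ be Borel measurable with $Z:=\int e^{-\Phi}\,\di\mu_0<\infty$. The posterior distribution is $\mu^y:=Z^{-1}e^{-\Phi}\mu_0$. The \emph{Tikhonov functional} is
\[ I(h):=\Phi(h)+\tfrac12|h|^2\quad\text{for }h\in E,\qquad I:=+\infty\quad\text{on }X\setminus E . \]
We compare it with the functional $I_r$ defined by
\[ e^{-I_r(x)}:=\frac{1}{\mu_0(B_r(0))}\int_{B_r(x)}e^{-\Phi}\,\di\mu_0=Z\,\frac{\mu^y(B_r(x))}{\mu_0(B_r(0))}. \]

\subsection{Bounds for ball probabilities}

\begin{theorem}\label{thm:bounds}
Let $r>0$ and $x\in X$.
\begin{enumerate}
\item Let $m\colon B_r(0)\to[-\infty,\infty)$ be $\nu_r$-integrable, and suppose that
\begin{equation}\label{eq:minorant}
m(z)\le\Phi(z+h)+\tfrac12|h|^2\quad\text{whenever } z\in B_r(0),\ h\in E,\ z+h\in B_r(x).
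\end{equation}
Then $I_r(x)\ge\int m\,\di\nu_r$.
\item If $x\in E$ and $\Phi(\cdot+x)$ is $\nu_r$-integrable, then $I_r(x)\le\int\Phi(z+x)\,\nu_r(\di z)+\frac12|x|^2$.
\end{enumerate}
\end{theorem}

Part (ii) is elementary. For $\Phi=0$ and $m=0$, part (i) is Anderson's inequality. Whenever the integrals exist, the two parts together give
\[
\int\inf_{h\in E}\Big[\Phi(z+h)+\tfrac12|h|^2\Big]\nu_r(\di z)
\le\inf_{x\in X}I_r(x)
\le\inf_{h\in E}\int\Big[\Phi(z+h)+\tfrac12|h|^2\Big]\nu_r(\di z).
\]
The two bounds differ only in the order of the integral and the infimum. They meet as $r\to0$ under the following assumption. It also ties the values of $\Phi$ on $E$, which is typically a null set, to the measure $\mu^y$.

\begin{assumption}\label{ass:phi}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item For every $R>0$, its restriction to $RU$ is continuous in the norm of $X$.
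\item For every $R>0$, the function $\omega_R(z):=\sup_{h\in RU}|\Phi(z+h)-\Phi(h)|$ satisfies $\int\omega_R\,\di\nu_r\to0$ as $r\to0$.
\item There is a measurable function $M\colon X\to[0,\infty]$ such that $\Phi(z+h)\ge-\frac14|h|^2-M(z)$ for all $z\in X$ and $h\in E$, and
\[ \lim_{t\to\infty}\limsup_{r\to0}\int(M-t)_+\,\di\nu_r=0 . \]
\end{enumerate}
\end{assumption}

The function $\omega_R$ is universally measurable, so the integral in (ii) is defined. In \cite{Lam}, $\Phi$ is continuous and $\Phi+\delta\norm{\cdot}_X^2$ is bounded from below for every $\delta>0$. In that case $\omega_R(z)\to0$ as $z\to0$ by the compactness of $U$, and $M$ can be chosen bounded near $0$. Hence Assumption~\ref{ass:phi} holds.

\begin{theorem}\label{thm:modes}
Under Assumption~\ref{ass:phi}, the functional $I$ has a minimizer, and
\begin{equation}\label{eq:ratio}
\lim_{r\to0}\frac{\mu^y(B_r(x))}{\sup_{x'\in X}\mu^y(B_r(x'))}=\exp\big(\min I-I(x)\big)\quad\text{for all }x\in X .
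\end{equation}
In particular, $I|_E$ is an Onsager--Machlup functional of $\mu^y$, and the strong modes, the weak modes and the minimizers of $I$ coincide. Moreover, if $\mu^y(B_r(x_r))/\sup_x\mu^y(B_r(x))\to1$, then the distance in $X$ from $x_r$ to $\argmin I$ tends to $0$.

If the assumption holds only along a null sequence of radii, then the conclusions hold along that sequence.
\end{theorem}

\subsection{Proofs}

We use the Prékopa--Leindler inequality in the following Gaussian form, cf.~\cite{FU}. It is proved in Appendix~\ref{app:var}.

\begin{lemma}\label{lem:PL}
Let $\lambda_1,\lambda_2,\lambda_3>0$ have sum $1$, and let $f_0,\dots,f_3\colon X\to[0,\infty)$ be Borel measurable, with $f_0$ bounded. Suppose that
\[ f_0\Big(\sum_i\lambda_iu_i\Big)\ge\exp\Big(-\frac12\sum_{i<j}\lambda_i\lambda_j|u_i-u_j|^2\Big)\prod_{i=1}^3f_i(u_i)^{\lambda_i} \]
for all $u_1,u_2,u_3\in X$ whose differences lie in $E$. Then $\int f_0\,\di\mu_0\ge\prod_{i=1}^3\big(\int f_i\,\di\mu_0\big)^{\lambda_i}$.
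\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Write $B:=B_r(0)$.

Ad (i): After setting $m=-\infty$ on a null set, we may assume that $m$ is Borel measurable. For $t\in(0,1)$, we choose $\lambda_1=\lambda_2=t/2$, $\lambda_3=1-t$, $f_0:=\one_B$, and
\[
f_1(u):=\one_{x+B}(u)e^{-(1-t)\Phi(u)},\qquad f_2(u):=f_1(-u),\qquad f_3(z):=\one_B(z)e^{\frac t2(m(z)+m(-z))}.
\]
Let $u_1,u_2,z$ have differences in $E$, and suppose that $f_1(u_1)f_2(u_2)f_3(z)>0$. Then $u_1\in x+B$, $u_2\in-x+B$ and $z\in B$. The shifts $x$ and $-x$ cancel, so $\frac t2u_1+\frac t2u_2+(1-t)z\in B$. By \eqref{eq:minorant},
\[ m(z)-\Phi(u_1)\le\tfrac12|u_1-z|^2,\qquad m(-z)-\Phi(-u_2)\le\tfrac12|u_2-z|^2 . \]
Therefore,
\[ f_1(u_1)^{\lambda_1}f_2(u_2)^{\lambda_2}f_3(z)^{\lambda_3}\le\exp\Big(\tfrac12\lambda_1\lambda_3|u_1-z|^2+\tfrac12\lambda_2\lambda_3|u_2-z|^2\Big), \]
and Lemma~\ref{lem:PL} applies. By symmetry, $f_1$ and $f_2$ have the same integral. By symmetry and Jensen's inequality, $\int f_3\,\di\mu_0\ge\mu_0(B)\exp(t\int m\,\di\nu_r)$. We obtain
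\[ \mu_0(B)\ge\Big(\int f_1\,\di\mu_0\Big)^t\mu_0(B)^{1-t}\exp\Big(t(1-t)\int m\,\di\nu_r\Big), \]
that is,
\[ \int_{x+B}e^{-(1-t)\Phi}\,\di\mu_0\le\mu_0(B)\exp\Big(-(1-t)\int m\,\di\nu_r\Big). \]
The claim follows from Fatou's lemma as $t\to0$.

Ad (ii): Let $\hat x$ be the measurable linear functional associated with $x\in E$. The Cameron--Martin formula gives
\[ e^{-I_r(x)}=\int\exp\big(-\Phi(z+x)-\hat x(z)-\tfrac12|x|^2\big)\,\nu_r(\di z). \]
We apply Jensen's inequality and note that $\int\hat x\,\di\nu_r=0$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modes}]
For $h\in RU$ and all $z$, we have $\Phi(h)\ge-\frac14|h|^2-M(z)-\omega_R(z)$. Integrating with respect to $\nu_r$ and letting $r\to0$ yields
\[ I(h)\ge\tfrac14|h|^2-M_0,\qquad M_0:=\limsup_{r\to0}\int M\,\di\nu_r<\infty . \]
Each sublevel set of $I$ thus lies in one of the compact sets $RU$. On $RU$, the function $\Phi$ is continuous and $|\cdot|$ is lower semicontinuous. Hence the sublevel sets of $I$ are compact in $X$. In particular, $I$ is lower semicontinuous and has a minimizer.

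Fix $c\in\R$ and $t>0$, and choose $R>0$ with $R^2/4\ge c+t$. For $x\in X$, set $a_r(x):=\min\{c,\inf_{B_{2r}(x)}I\}$. We claim that
\[ m(z):=a_r(x)-\omega_R(z)-(M(z)-t)_+ \]
satisfies \eqref{eq:minorant}. Indeed, $z\in B_r(0)$ and $z+h\in B_r(x)$ imply $h\in B_{2r}(x)$. If $|h|\le R$, then $\Phi(z+h)+\frac12|h|^2\ge I(h)-\omega_R(z)\ge m(z)$. If $|h|>R$, then $\Phi(z+h)+\frac12|h|^2\ge c+t-M(z)\ge m(z)$. We apply Theorem~\ref{thm:bounds}~(i), and let first $r\to0$ and then $t\to\infty$. This gives
\begin{equation}\label{eq:uniform}
\liminf_{r\to0}\,\inf_{x\in X}\big[I_r(x)-a_r(x)\big]\ge0\quad\text{for every }c\in\R .
\end{equation}
It follows that $\liminf_rI_r(x)\ge I(x)$ for all $x\in X$, and that $\liminf_r\inf_XI_r\ge\min I$. On the other hand, Theorem~\ref{thm:bounds}~(ii) and Assumption~\ref{ass:phi}~(ii) yield $\limsup_rI_r(h)\le I(h)$ for $h\in E$. So $I_r\to I$ pointwise on $X$ and $\inf_XI_r\to\min I$. This proves \eqref{eq:ratio}, from which the statements about modes follow.

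Finally, let $I_r(x_r)\to\min I$. By \eqref{eq:uniform} with $c=\min I+1$, there are $h_r\in B_{2r}(x_r)$ with $I(h_r)\to\min I$. The compactness of the sublevel sets implies that $h_r$, and hence $x_r$, approaches $\argmin I$. All arguments apply equally along a sequence of radii.
\end{proof}

\section{Bayesian inverse problems}
\label{sec:ip}

\subsection{Set-up}

Let $F\colon X\to\ell^2$ be continuous. We observe
\begin{equation}\label{eq:model}
y_k=F_k(u^\dagger)+\eta_k,\qquad k\in\N,
\end{equation}
where $u^\dagger\in X$ is arbitrary. The $\eta_k$ are independent and have the density $e^{-\psi}$, where
\[ \psi(t)=\tfrac{\kappa}{2}t^2+\psi_0(t),\qquad\kappa\ge0,\quad\psi_0\text{ Lipschitz continuous}. \]
This includes Gaussian, Laplacian, logistic, Student and Cauchy noise. White noise on a Hilbert space takes the form \eqref{eq:model} in an orthonormal basis. So do the Gaussian and Laplacian noise models of \cite{Kre}, once each coefficient is divided by its standard deviation. The negative log-likelihood is
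\begin{equation}\label{eq:Phi}
\Phi(u):=\sum_{k=1}^\infty\big[\psi(y_k-F_k(u))-\psi(y_k)\big].
\end{equation}
We set $\Phi(u):=0$ where the series does not converge. Define
\[ g(a):=\EE[\psi(\eta_1-a)-\psi(\eta_1)],\qquad\zeta_k(a):=\psi(\eta_k-a)-\psi(\eta_k)-g(a). \]

\begin{lemma}\label{lem:noise}
We have $g\ge0$, $g(0)=0$ and $\EE\psi'(\eta_1)=0$. There is $C>0$ such that, for all $a,b,\lambda\in\R$,
\[ |g(a)-g(b)|\le C(|a|+|b|)|a-b|,\qquad\EE e^{\lambda(\zeta_k(a)-\zeta_k(b))}\le e^{C\lambda^2(a-b)^2}. \]
\end{lemma}

The number $g(a)$ is the Kullback--Leibler divergence between the laws of $\eta_1$ and $\eta_1+a$, and $g(a)\le Ca^2$. By Kakutani's theorem, the law of $F(u)+\eta$ is equivalent to that of $\eta$ for every $u$, with density $e^{-\Phi(u)}$. Hence $Z<\infty$ almost surely, and $\mu^y$ is the posterior distribution. It also follows that almost sure statements about $y$ do not depend on $u^\dagger$. \emph{In all proofs we may and do assume that $y=\eta$.}

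\subsection{Main result}

Let $q\le\norm{\cdot}_X$ be a seminorm on $X$, and let $\alpha\in(0,1]$. We denote by $\Hol$ the class of mappings $F\colon X\to\ell^2$ for which there is $L>0$ with
\[ \norm{F(u)-F(v)}_{\ell^2}\le L\,q(u-v)^\alpha\quad\text{for all }u,v\in X . \]
The basic choice is $q=\norm{\cdot}_X$. A weaker seminorm allows us to separate the regularity of $F$ from the norm that defines the balls. Let $H(\eps)$ be the logarithm of the smallest number of closed $q$-balls with radius $\eps$ and centers in $U$ that cover $U$. We consider the entropy condition
\begin{equation}\label{eq:H}\tag{H}
\int_0^1\big(\eps^{2\alpha}H(\eps)\big)^{1/(2-\alpha)}\,\frac{\di\eps}{\eps}<\infty
\end{equation}
and the small ball condition
\begin{equation}\label{eq:S}\tag{S}
\lim_{r\to0}r^{2\alpha}\log\varphi(r)=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Consider the model \eqref{eq:model} with the prior $\mu_0$.
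\begin{enumerate}
\item Suppose that \eqref{eq:H} holds, and let $F\in\Hol$. Then, almost surely, the series \eqref{eq:Phi} converges for all $u\in E$ and $I$ has a minimizer. Every null sequence of radii has a subsequence along which \eqref{eq:ratio} holds almost surely. If \eqref{eq:S} holds as well, then all conclusions of Theorem~\ref{thm:modes} hold almost surely. In particular, strong modes then exist and coincide with the weak modes and with the minimizers of $I$.
\item Suppose that \eqref{eq:H} fails. Then there is a bounded $F\in\Hol$ such that, almost surely, $\inf I=-\infty$ and $\mu^y$ has no weak mode, and hence no strong mode.
\item Suppose that \eqref{eq:H} fails and the noise is standard Gaussian. If $F\in\Hol$ satisfies $\norm{F(u)-F(v)}_{\ell^2}\ge c\,q(u-v)^\alpha$ for some $c>0$ and all $u,v\in U$, then $\inf_UI=-\infty$ almost surely.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:H} alone thus decides whether Tikhonov minimizers exist for all $F\in\Hol$. It also implies that every measurable selection of a minimizer satisfies the definition of a strong mode with convergence in probability. We use \eqref{eq:S} only to obtain almost sure convergence, and we do not claim that it is necessary. It holds whenever $\varphi$ grows at most polynomially in $1/r$, and in the basic case with $\alpha<1$ it follows from \eqref{eq:H}.

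\begin{corollary}\label{cor:iff}
Suppose that \eqref{eq:S} holds, or that $q=\norm{\cdot}_X$ and $\alpha<1$. Then the following are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:H} holds.
\item For every $F\in\Hol$, the posterior distribution almost surely has a weak mode.
\item For every $F\in\Hol$, strong modes almost surely exist and are precisely the minimizers of the Tikhonov functional.
\end{enumerate}
\end{corollary}

\begin{proof}
In view of Theorem~\ref{thm:main}, it suffices to show that \eqref{eq:H} implies \eqref{eq:S} in the second case. Since $H$ is monotone, \eqref{eq:H} gives $H(\eps)=O(\eps^{-2\alpha})$. Li and Linde \cite{LL} proved for $q=\norm{\cdot}_X$ that
\begin{equation}\label{eq:LL}
H(\eps)=O(\eps^{-a})\text{ with }0<a<2\quad\text{implies}\quad\varphi(r)=O(r^{-2a/(2-a)}).
\end{equation}
This yields \eqref{eq:S}.
\end{proof}

For Lipschitz continuous mappings, \eqref{eq:H} reads $\int_0^1\eps H(\eps)\,\di\eps<\infty$. There is a simple sufficient test in terms of $\varphi$.

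\begin{corollary}\label{cor:lip}
If $\int_0^1r\log_+\varphi(r)\,\di r<\infty$, then the conclusions of Theorem~\ref{thm:modes} hold almost surely for every Lipschitz continuous $F\colon X\to\ell^2$.
\end{corollary}

\begin{proof}
Let $q=\norm{\cdot}_X$ and $\alpha=1$. Condition \eqref{eq:S} follows from $r^2\log_+\varphi(r)\le2\int_0^rt\log_+\varphi(t)\,\di t$. For \eqref{eq:H}, we use an argument of Kuelbs and Li \cite{KL}. Points of $\lambda U$ at mutual distance greater than $2r$ are centers of disjoint balls of radius $r$. By Theorem~\ref{thm:bounds}~(ii) with $\Phi=0$, each of these balls has prior mass at least $e^{-\lambda^2/2-\varphi(r)}$. Hence $H(2r/\lambda)\le\lambda^2/2+\varphi(r)$. For $n\ge0$, choose $\rho_n$ with $\varphi(\rho_n)=4^n$ and set $\delta_n:=2^{1-n}\rho_n$. Then $H(\delta_n)\le2\cdot4^n$, and
\[ \int_0^{\delta_0}\eps H(\eps)\,\di\eps\le\sum_n\tfrac12\delta_n^2H(\delta_{n+1})\le16\sum_n\rho_n^2\le32\int_0^{\rho_0}r\big(1+\log_+\varphi(r)\big)\,\di r<\infty.\qedhere \]
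\end{proof}

\begin{example}
Let $X=\ell^p$ with $2<p<\infty$, let $q=\norm{\cdot}_X$, and let $\mu_0=\bigotimes_k\mathcal N(0,\sigma_k^2)$ with $\sigma_k=k^{-1/p}\log(k+1)^{-1/2}$. This is a measure on $\ell^p$ because $\sum_k\sigma_k^p<\infty$. The set $U$ contains the Euclidean ball of radius $\sigma_n$ in the first $n$ coordinates. A comparison of volumes in $\R^n$ shows that $H(\eps)\ge n$ for
\[ \eps\le c\,\sigma_nn^{1/p-1/2}=c\,(n\log(n+1))^{-1/2}. \]
Thus $H(\eps)\ge c'\eps^{-2}/\log(1/\eps)$ for small $\eps$, and \eqref{eq:H} fails for $\alpha=1$. By Theorem~\ref{thm:main}~(ii), there is a bounded Lipschitz forward mapping for which the posterior almost surely has no mode.
\end{example}

\begin{example}
Let $\mu_0$ be the Wiener measure on paths $u\colon[0,1]\to\R^n$, with the supremum norm. Suppose that we observe $\di Y_t=b(u_t)\,\di t+\di W_t$, a smoothing problem of the type studied in \cite{ZD}. Here $F(u)=b\circ u$, $H(\eps)\asymp\eps^{-1}$ and $\varphi(r)\asymp r^{-2}$. If $b$ is Hölder continuous with exponent $\alpha>1/2$, then the Tikhonov minimizers are the strong modes. That is, they are the centers of the asymptotically most probable tubes.
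\end{example}

\subsection{Proof of sufficiency}

We need a multiscale approximation of $U$. It is constructed in Appendix~\ref{app:ip}.

\begin{lemma}\label{lem:chain}
Suppose that \eqref{eq:H} holds. Then there are numbers $N_0\ge1$ and $N_{n+1}\ge N_n+1$, and mappings $\pi_n\colon U\to U$ with $\pi_0=0$, such that the pair $(\pi_n,\pi_{n+1})$ takes at most $e^{N_n}$ values and
\[ \tau_j:=\sup_{h\in U}\sum_{n\ge j}\sqrt{N_n}\,q(h-\pi_nh)^\alpha \]
is finite and tends to $0$ as $j\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
We verify Assumption~\ref{ass:phi}. Below, $C$ denotes deterministic constants that do not depend on $z$, $R$, $p$, $j$ or $r$. Set
\[ K(u):=\sum_{k=1}^\infty g(F_k(u)),\qquad S_n(u):=\sum_{k=1}^n\zeta_k(F_k(u)),\qquad D(u,v):=\sup_n|S_n(u)-S_n(v)| . \]
By Lemma~\ref{lem:noise}, $K$ is nonnegative and continuous on $X$. Each $S_n$ is continuous with respect to $q$. Wherever $S:=\lim_nS_n$ exists, we have $\Phi=K+S$. For fixed $u$, the limit exists almost surely, because $S_n(u)$ is a martingale that is bounded in $L^2$. Lemma~\ref{lem:noise} and Doob's inequality for the exponential submartingale give a constant $C_0$ with
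\begin{equation}\label{eq:subg}
\PP\big[D(u,v)>C_0\,t\,q(u-v)^\alpha\big]\le2e^{-2t^2}\quad\text{for all }u,v\in X,\ t>0 .
\end{equation}

\emph{Step 1: Chaining on translates of $RU$.} Fix $z\in X$, $R\ge1$, $p\ge1$, and an index $j$ with $N_j\ge p$. With the convention $0/0=0$, let
\[ Y:=\sup_{n\ge j}\max_{h\in U}\frac{D(z+R\pi_nh,\,z+R\pi_{n+1}h)}{\sqrt{N_n}\,R^\alpha q(\pi_nh-\pi_{n+1}h)^\alpha}. \]
For $t\ge1$, \eqref{eq:subg} and a union bound yield
\[ \PP[Y>C_0t]\le2\sum_{n\ge j}e^{N_n-2t^2N_n}\le4e^{-t^2p}. \]
Hence $\norm{Y}_{L^p}\le C$. The function $q^\alpha$ is subadditive, $q(h-\pi_nh)\to0$, and each partial sum is continuous with respect to $q$. Telescoping therefore gives
\begin{equation}\label{eq:tail}
\sup_{h\in U}D(z+Rh,\,z+R\pi_jh)\le2R^\alpha\tau_jY .
\end{equation}

Call $z$ \emph{regular} if $S_n$ converges uniformly on $z+RU$ for every $R$. For fixed $z$ and $R$, the right-hand side of \eqref{eq:tail} tends to $0$ in $L^1$ as $j\to\infty$, and thus almost surely along a subsequence. Moreover, $S_n$ almost surely converges at the finitely many points $z+R\pi_jh$ for every $j$. So each fixed $z$ is almost surely regular. Regularity can be tested on a countable dense subset of $U$, so it is a jointly measurable property of $z$ and $\eta$. By Fubini's theorem, almost surely, the point $0$ and $\mu_0$-almost every $z$ are regular.

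\emph{Step 2: Comparison of translates.} Let $j(p)$ be the smallest index with $N_j\ge p$. Then $j(p)\to\infty$ as $p\to\infty$, and $\pi_{j(p)}$ takes at most $e^p$ values. Another union bound gives
\[ \Big\lVert\max_{h\in U}D(z+R\pi_{j(p)}h,\,R\pi_{j(p)}h)\Big\rVert_{L^p}\le C\sqrt p\,q(z)^\alpha . \]
Define
\[ \Omega(z):=\sum_{i=0}^\infty2^{-3i/2}\sup_{h\in2^iU}D(z+h,h),\qquad\Omega_0:=\sum_{i=0}^\infty2^{-3i/2}\sup_{h\in2^iU}D(h,0). \]
The suprema can be taken over countable sets, so $\Omega$ is jointly measurable. We combine the last estimate with \eqref{eq:tail} at $z$ and at $0$, and use $\alpha<3/2$. The result is
\begin{equation}\label{eq:Omega}
\norm{\Omega(z)}_{L^p}\le C\big(\tau_{j(p)}+\sqrt p\,\norm{z}_X^\alpha\big).
\end{equation}
Likewise, \eqref{eq:tail} with $z=0$ and $j=0$ shows that $\EE\Omega_0<\infty$. By construction, all $z\in X$ and $h\in E$ satisfy
\begin{equation}\label{eq:growth}
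D(z+h,h)\le3(1+|h|)^{3/2}\Omega(z),\qquad D(h,0)\le3(1+|h|)^{3/2}\Omega_0 .
\end{equation}

\emph{Step 3: Passing to the limit $r\to0$.} Let $\Delta_r:=(\int\Omega^4\,\di\nu_r)^{1/4}$. For $p\ge4$, Jensen's inequality, Fubini's theorem and \eqref{eq:Omega} yield
\[ \norm{\Delta_r}_{L^p}\le C\big(\tau_{j(p)}+\sqrt p\,r^\alpha\big). \]
Letting $r\to0$ and then $p\to\infty$, we see that $\Delta_r\to0$ in $L^4$. Every null sequence of radii thus has a subsequence along which $\Delta_r\to0$ almost surely.

Now suppose that \eqref{eq:S} holds. Choose $r_k$ with $\varphi(r_k)=k$, and set $p_k:=4+2\log k$. Then $r_k\to0$, and \eqref{eq:S} implies
\[ \norm{\Delta_{r_k}}_{L^{p_k}}\le\delta_k:=C\big(\tau_{j(p_k)}+\sqrt{p_k}\,r_k^\alpha\big)\to0 . \]
By Markov's inequality, $\PP[\Delta_{r_k}>e\delta_k]\le e^{-p_k}\le k^{-2}$. So $\Delta_{r_k}\to0$ almost surely. For $r_{k+1}<r\le r_k$, we have $\nu_r\le e\,\nu_{r_k}$ and hence $\Delta_r^4\le e\Delta_{r_k}^4$. Consequently, $\Delta_r\to0$ almost surely as $r\to0$.

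\emph{Step 4: Conclusion.} Fix a realization of the noise for which $0$ and almost every $z$ are regular, $\Omega_0<\infty$, and $\Delta_r\to0$, possibly only along a sequence. The series \eqref{eq:Phi} converges on $E$. Assumption~\ref{ass:phi}~(i) holds because $S$ is a uniform limit of continuous functions on $RU$. For regular $z$, \eqref{eq:growth} gives
\[ \omega_R(z)\le\sup_{h\in RU}|K(z+h)-K(h)|+3(1+R)^{3/2}\Omega(z). \]
The first term tends to $0$ as $z\to0$, because $K$ is continuous and $RU$ is compact. This proves (ii). For regular $z$ and $h\in E$, \eqref{eq:growth} and Young's inequality give
\[ \Phi(z+h)\ge-|S(0)|-3(1+|h|)^{3/2}\big(\Omega_0+\Omega(z)\big)\ge-\tfrac14|h|^2-M(z), \]
where $M(z):=C(1+|S(0)|+\Omega_0^4+\Omega(z)^4)$. We set $M(z):=\infty$ for all other $z$. For large $t$, we have $\int(M-t)_+\,\di\nu_r\le C\Delta_r^4$, which proves (iii). Theorem~\ref{thm:modes} now yields all assertions.
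\end{proof}

\subsection{Proof of necessity}

If \eqref{eq:H} fails, then Hölder continuous images of $U$ have arbitrarily large Gaussian width. The construction is given in Appendix~\ref{app:ip}.

\begin{lemma}\label{lem:tree}
Suppose that \eqref{eq:H} fails. Then there is $C>0$ with the following property. For every $A>0$, there are a finite set $T\subset U\cap\{q<3\}$ and a mapping $f$ from $X$ to a Euclidean space that vanishes on $\{q\ge3\}$ and satisfies
\[ \norm{f(u)}\le C,\qquad\norm{f(u)-f(v)}\le Cq(u-v)^\alpha,\qquad\EE\max_{w\in T}\langle G,f(w)\rangle\ge A , \]
where $G$ is a standard Gaussian vector.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Since \eqref{eq:H} fails, $q$ does not vanish on $E$. Choose $h_0\in E$ with $q(h_0)=10$. For $j\in\N$, let $T_j$ and $f^j$ be given by Lemma~\ref{lem:tree} with $A=A_j$. We let $F(u)$ consist of consecutive finite blocks. In block $j$, each coordinate of $n_j^{-1/2}f^j(u-jh_0)$ is repeated $n_j$ times. The numbers $A_j$ and $n_j$ are chosen below.

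Block $j$ vanishes unless $q(u-jh_0)<3$, and these sets have mutual $q$-distance at least $4$. Hence $F$ is bounded and belongs to $\Hol$. Locally, \eqref{eq:Phi} is a finite sum, so $\Phi$ is continuous.

Fix $j$ and write $f=f^j$ and $n=n_j$. After relabeling the noise variables of block $j$, we have for $w\in T_j$ that
\[ -\Phi(jh_0+w)=\sum_v\sum_{l=1}^n\Big[\psi(\eta_{v,l})-\psi\big(\eta_{v,l}-n^{-1/2}f_v(w)\big)\Big], \]
where $v$ runs through the coordinates of $f$. By Lemma~\ref{lem:noise}, the mean of this sum is at least $-C_1$, with $C_1$ independent of $j$, $n$ and $w$. By dominated convergence,
\[ \sqrt n\,\big[\psi(\eta_1)-\psi(\eta_1-n^{-1/2}a)\big]\to a\psi'(\eta_1)\quad\text{in }L^2\text{ as }n\to\infty . \]
By the central limit theorem, the centered sums therefore converge in distribution, jointly in $w\in T_j$, to $\sqrt J\langle G,f(w)\rangle$. Here $J:=\EE\psi'(\eta_1)^2\in(0,\infty)$.

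By the Gaussian Poincaré inequality, $\max_w\langle G,f(w)\rangle$ has variance at most $C^2$. We can thus choose first $A_j$ and then $n_j$ so large that
\[ \PP\Big[\min_{w\in T_j}\Phi(jh_0+w)<-j^3\Big]>1-2^{-j}. \]
Since $|jh_0+w|^2=O(j^2)$, the Borel--Cantelli lemma shows that $\inf I=-\infty$ almost surely.

On this event, let $x\in X$ be arbitrary, and choose $h\in E$ with $I(h)<\Phi(x)$. We apply Theorem~\ref{thm:bounds}, with the constant $m=\inf_{B_r(x)}\Phi$ in part (i). By the continuity of $\Phi$,
\[ \limsup_{r\to0}I_r(h)\le I(h)<\Phi(x)\le\liminf_{r\to0}I_r(x). \]
So $x$ is not a weak mode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
For each $u$, we have $\Phi(u)=\frac12\norm{F(u)}^2-\sum_k\eta_kF_k(u)$ almost surely, and $F$ is bounded on $U$. Let $T$ and $f$ be as in Lemma~\ref{lem:tree}. The Sudakov--Fernique inequality \cite[Chap.~3]{LT} gives $\EE\max_{w\in T}\sum_k\eta_kF_k(w)\ge cA/C$. The variance of this maximum is bounded independently of $A$. Letting $A\to\infty$, we obtain $\inf_UI=-\infty$ almost surely.
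\end{proof}

\section{Edge detection}
\label{sec:edge}

We now apply the criterion to the recovery of an interface from a noisy image. Gaussian priors for such problems are studied, for example, in \cite{LG}.

\subsection{Set-up}

The interface is the graph of a function $u\in X:=C(\T^d)$ on the torus $\T^d=\R^d/\mathbb Z^d$. The prior is the Whittle--Matérn measure with covariance $(1-\Delta)^{-s}$, where $s>d/2$, so that $E=H^s(\T^d)$. We observe the indicator function of the region below the graph in Gaussian white noise of level $\sigma>0$ on $\T^d\times\R$. This is the model \eqref{eq:model} with
\[ F(u)(\xi,t):=\sigma^{-1}\big(\one_{\{t<u(\xi)\}}-\one_{\{t<0\}}\big), \]
where we identify $L^2(\T^d\times\R)$ with $\ell^2$. The mapping $F$ satisfies
\begin{equation}\label{eq:edge}
\norm{F(u)-F(v)}_{L^2}=\sigma^{-1}\norm{u-v}_{L^1}^{1/2}.
\end{equation}

\subsection{Maximum a posteriori estimator}

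\begin{theorem}\label{thm:edge}
In this setting, the following statements hold almost surely.
\begin{enumerate}
\item The density $\di\mu^y/\di\mu_0$ is essentially unbounded on every ball. In particular, it has no continuous version.
\item If $s>d$, then $\mu^y$ has a strong mode, and its strong modes, its weak modes and the minimizers of the Tikhonov functional coincide.
\item If $d/2<s\le d$, then the Tikhonov functional is unbounded from below.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad (i): It suffices to consider one ball $B$ from a countable base. It contains the functions $u_0+a\cos(2\pi k\xi_1)$, $k\in\N$, for some $u_0$ and $a>0$. By \eqref{eq:edge}, $F(B)$ is bounded but not totally bounded. Let $u_1,u_2,\dots$ be independent samples from $\mu_0(\cdot\mid B)$, independent of the noise. They are almost surely dense in $B$. Sudakov's minoration \cite[Chap.~3]{LT} and the variance bound used above show that $\inf_i\Phi(u_i)=-\infty$ almost surely. By Fubini's theorem, the essential infimum of $\Phi$ on $B$ is almost surely $-\infty$.

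Ad (ii) and (iii): Let $q:=\norm{\cdot}_{L^1}$ and $\alpha:=1/2$. The metric entropy of the unit ball of $H^s(\T^d)$ is of exact order $\eps^{-d/s}$, both in $L^1$ and in the supremum norm \cite[Sect.~3.3]{ET}. Since $d/s<2$, \eqref{eq:LL} implies \eqref{eq:S}. The integrand in \eqref{eq:H} is of order $\eps^{\frac23(1-d/s)-1}$, so \eqref{eq:H} holds if and only if $s>d$. By \eqref{eq:edge}, parts (i) and (iii) of Theorem~\ref{thm:main} apply.
\end{proof}

\begin{remark}
The threshold $s=d$ is familiar from the entropy of sets with smooth boundaries \cite{Dud}. For $s=d=1$, the divergence in (iii) is known for a closely related functional and has been studied quantitatively in \cite{OPW}. The new part of Theorem~\ref{thm:edge} is that the minimizers are strong modes throughout the range in which they exist. In case (iii), we make no claim about modes at which the Tikhonov functional is not minimal.
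\end{remark}

\section*{Conclusion}

For Gaussian priors, the equivalence of Tikhonov regularization and MAP estimation does not rest on continuity of the likelihood. With infinite-dimensional data and Hölder continuous forward mappings, it is governed by the entropy of the Cameron--Martin ball. Up to the side condition \eqref{eq:S}, the condition that makes Tikhonov minimizers exist also makes them strong modes. It cannot be weakened, even if only weak modes are sought. Theorems~\ref{thm:bounds} and~\ref{thm:modes} do not refer to a noise model, so they can be applied to other kinds of data as well.

\appendix

\section{Proofs of Section~\ref{sec:var}}
\label{app:var}

\begin{proof}[Proof of Lemma~\ref{lem:PL}]
By monotone convergence, we may assume that all $f_i$ are bounded. Let $(e_k)$ be an orthonormal basis of $E$, and let $G_k$ be independent standard Gaussian variables. The series $\xi:=\sum_kG_ke_k$ converges almost surely and has the law $\mu_0$ \cite[Thm.~3.5.1]{Bog}. Set $\xi_n:=\sum_{k>n}G_ke_k$. In a Hilbert space,
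\[ \Big|\sum_i\lambda_ih_i\Big|^2=\sum_i\lambda_i|h_i|^2-\sum_{i<j}\lambda_i\lambda_j|h_i-h_j|^2 . \]
For fixed $\xi_n$, the functions $\tilde f_i(h):=f_i(\xi_n+h)e^{-|h|^2/2}$ on the span of $e_1,\dots,e_n$ therefore satisfy $\tilde f_0(\sum_i\lambda_ih_i)\ge\prod_i\tilde f_i(h_i)^{\lambda_i}$. The Prékopa--Leindler inequality in $\R^n$ yields
\[ \EE[f_0(\xi)\mid G_k,\,k>n]\ge\prod_{i=1}^3\EE[f_i(\xi)\mid G_k,\,k>n]^{\lambda_i}. \]
If $E$ is finite-dimensional, we take $n=\dim E$. Otherwise, we let $n\to\infty$ and use the reverse martingale theorem and Kolmogorov's zero-one law.
\end{proof}

\section{Proofs of Section~\ref{sec:ip}}
\label{app:ip}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
If $\kappa>0$, then $\eta_1$ is sub-Gaussian. If $\kappa=0$, then the terms containing $\kappa$ below are absent. As a Kullback--Leibler divergence, $g$ is nonnegative and vanishes at $0$. We have
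\[ g'(a)=-\EE\psi'(\eta_1-a)=\kappa(a-\EE\eta_1)-\int\psi_0'(t)e^{-\psi(t+a)}\,\di t . \]
This function is Lipschitz continuous, because $\psi_0'$ is bounded and $e^{-\psi}$ has an integrable derivative. Since $0$ minimizes $g$, we have $g'(0)=0$. This proves the statements about $g$ and $\psi'$. Finally, $\zeta_k(a)-\zeta_k(b)$ is the sum of $-\kappa(a-b)(\eta_k-\EE\eta_k)$ and a centered variable that is bounded by $2\norm{\psi_0'}_\infty|a-b|$. Hoeffding's lemma and the Cauchy--Schwarz inequality give the last estimate.
\end{proof}

For the next two proofs, let $\beta:=2/(2-\alpha)$, the exponent conjugate to $2/\alpha$. Since $H$ is monotone, for any $\Lambda>1$ and $\eps_n:=\Lambda^{-n}$, condition \eqref{eq:H} is equivalent to
\begin{equation}\label{eq:discrete}
\big(\eps_n^\alpha\sqrt{H(\eps_n)}\big)_{n\ge0}\in\ell^\beta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
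Let $\eps_n:=16^{-n}$, and let $A_n\subset U$ be an $\eps_n$-net of $U$ for $q$ with $e^{H(\eps_n)}$ points. Set $N_n:=\sum_{i=0}^n(H(\eps_i)+i+1)$. We have
\[ \eps_n^\alpha\sqrt{N_n}\le\sum_{i=0}^n16^{-\alpha(n-i)}\,\eps_i^\alpha\sqrt{H(\eps_i)+i+1}. \]
By \eqref{eq:discrete} and Young's convolution inequality, $(\eps_n^\alpha\sqrt{N_n})_n\in\ell^\beta$.

Fix $h\in U$. We construct closed convex sets $U=V_0\supset V_1\supset\dots$ in $E$ that contain $h$. We let $\pi_n=\pi_nh$ be the element of $V_n$ with minimal norm. Then $\pi_0=0$ and
\begin{equation}\label{eq:proj}
|v-\pi_n|^2\le|v|^2-|\pi_n|^2\quad\text{for all }v\in V_n .
\end{equation}
Given $V_n$, let $\theta_n$ be the smallest $\theta\in\{1,2^{-1},\dots,2^{-n}\}$ for which there is $v\in U$ with
\[ q(h-\pi_n-\theta v)\le\theta\eps_n . \]
The value $\theta=1$ is admissible, because $h-\pi_n\in U$ by \eqref{eq:proj}. Approximating $v$ in $A_n$, we find $a_n\in A_n$ such that $h$ belongs to
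\[ V_{n+1}:=\{v\in V_n:q(v-\pi_n-\theta_na_n)\le2\theta_n\eps_n\}. \]
Consequently,
\begin{equation}\label{eq:approx}
q(h-\pi_{n+1})\le4\theta_n\eps_n .
\end{equation}
The pair $(\pi_n,\pi_{n+1})$ is determined by $(\theta_i,a_i)_{i\le n}$. It thus takes at most $e^{N_n}$ values as $h$ varies.

We claim that
\begin{equation}\label{eq:theta}
\theta_n\le2^{-n}+2|\pi_{n+2}-\pi_n|+\tfrac12\theta_{n+1}.
\end{equation}
We may assume that $\theta_n>2^{-n}$ and $|\pi_{n+2}-\pi_n|\le\theta_n/2$. The value $\theta_n/2$ is not admissible, so $q(h-\pi_{n+2})>\theta_n\eps_n/2$. By \eqref{eq:approx}, we also have $q(h-\pi_{n+2})\le\theta_{n+1}\eps_n/4$. Hence $\theta_n<\theta_{n+1}/2$, which proves \eqref{eq:theta}.

By \eqref{eq:proj}, $\sum_n|\pi_{n+2}-\pi_n|^2\le2$. For $\Theta_k:=(\sum_{n\le k}\theta_n^2)^{1/2}$, \eqref{eq:theta} now gives
\[ \Theta_k\le\tfrac2{\sqrt3}+2\sqrt2+\tfrac12(\Theta_k+1), \]
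and thus $\Theta_k\le9$. For $j\ge1$, \eqref{eq:approx} and Hölder's inequality yield
\[ \sum_{n\ge j}\sqrt{N_n}\,q(h-\pi_n)^\alpha\le64^\alpha\sum_{n\ge j}\theta_{n-1}^\alpha\eps_n^\alpha\sqrt{N_n}\le576^\alpha\Big(\sum_{n\ge j}\big(\eps_n^\alpha\sqrt{N_n}\big)^\beta\Big)^{1/\beta}. \]
The right-hand side does not depend on $h$ and tends to $0$. The term with $n=0$ is bounded on $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
\emph{Step 1: Choice of scales.} Let $\eps_n:=2^{-n}$. For $n\ge1$, let $P_n$ be the largest size of a subset of $2U\cap\{q\le2\eps_n\}$ whose points have mutual $q$-distance greater than $\eps_n$. The part of $U$ within distance $2\eps_n$ of a point of $U$ has an $\eps_n$-net of size at most $P_n$. Hence $H(\eps_n)\le H(\eps_{n-1})+\log P_n$. With $b_n:=\eps_n^\alpha\sqrt{\log P_n}$, we obtain
\[ \eps_n^\alpha\sqrt{H(\eps_n)}\le\eps_n^\alpha\sqrt{H(1)}+\sum_{i=1}^n2^{-\alpha(n-i)}b_i . \]
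Since \eqref{eq:discrete} fails, $(b_n)\notin\ell^\beta$. By duality, there is a nonnegative $(\theta_n)\in\ell^2$ with $\sum_n\theta_n^\alpha b_n=\infty$. We replace $\theta_n$ by $\sup_k2^{-|n-k|/2}\theta_k$ and rescale. This preserves the divergence and achieves
\[ 0<\theta_{n+1}\le\sqrt2\,\theta_n,\qquad\sum_n\theta_n^2\le\tfrac14 . \]
The series diverges along some residue class $n_1<n_2<\dots$ modulo $12$. Set $r_i:=\theta_{n_i}\eps_{n_i}$ and $M_i:=\lceil P_{n_i}/2\rceil$. Then
\begin{equation}\label{eq:scales}
r_1\le1,\qquad r_{i+1}\le r_i/64,\qquad\sum_ir_i^\alpha\sqrt{\log M_i}=\infty .
\end{equation}
Scaling the packings by $\theta_{n_i}$ gives sets $W_i\subset E$ of size $P_{n_i}$. Their points $a$ satisfy $|a|\le2\theta_{n_i}$ and $q(a)\le2r_i$, and have mutual $q$-distance greater than $r_i$.

\emph{Step 2: A tree in $U$.} The root is $0$. Let $v$ be a vertex of level $i-1$. One of the sets $W_i$ and $-W_i$ contains $M_i$ points $a$ with $\langle v,a\rangle_E\le0$. We take the points $v+a$ as the children of $v$. Since $|v+a|^2\le|v|^2+4\theta_{n_i}^2$, all vertices lie in $U$. By \eqref{eq:scales}, every descendant $w$ of a vertex $v$ of level $i\ge1$ satisfies
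\begin{equation}\label{eq:desc}
q(w-v)\le2r_i/63 .
\end{equation}
Considering the first level at which their ancestors differ, we see that distinct vertices of level $i$ have $q$-distance greater than $r_i/2$.

\emph{Step 3: The mapping.} Let $\chi$ be equal to $1$ on $[0,1/8]$, equal to $0$ on $[1/4,\infty)$, and affine in between. For a vertex $v$ of level $i\ge1$, set
\[ f_v(u):=r_i^\alpha\,\chi\big(q(u-v)/r_i\big). \]
Fix a depth $k$. Let $f$ consist of the functions $f_v$ of levels $1,\dots,k$, and let $T$ be the set of vertices of level $k$. At any point, at most one $f_v$ per level is nonzero. Hence $\norm{f}^2\le\sum_ir_i^{2\alpha}\le(1-64^{-2\alpha})^{-1}$. All vertices satisfy $q(v)\le128/63$, so $T\subset\{q<3\}$ and $f$ vanishes on $\{q\ge3\}$.

Let $u,u'\in X$ and $\delta:=q(u-u')>0$. Level $i$ contributes at most $2r_i^{2\alpha}\min\{1,8\delta/r_i\}^2$ to $\norm{f(u)-f(u')}^2$. The levels with $r_i<\delta$ therefore contribute at most $2\delta^{2\alpha}/(1-64^{-2\alpha})$ in total.

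Now suppose that $r_i\ge\delta$ and $f_v(u)\ne f_v(u')$ for a vertex $v$ of level $i$. Then both $u$ and $u'$ lie within $q$-distance $2r_i$ of $v$. By \eqref{eq:desc}, their distance from the ancestor of $v$ at any level $1\le j<i$ is at most $2r_j/63+2r_j/64<r_j/8$. So no level $j<i$ contributes. It follows that at most one level with $r_i\ge\delta$ contributes, and its contribution is at most $128\delta^{2\alpha}$. This proves the Hölder estimate, with a constant independent of $k$.

Finally, let $w\in T$ be reached by the path $v_1,\dots,v_k=w$. By \eqref{eq:desc}, $\langle G,f(w)\rangle=\sum_{i=1}^kr_i^\alpha G_{v_i}$. Descending from the root and always choosing the child $v$ with the largest $G_v$, we obtain
\[ \EE\max_{w\in T}\langle G,f(w)\rangle\ge c\sum_{i=1}^kr_i^\alpha\sqrt{\log M_i} \]
with an absolute constant $c>0$. By \eqref{eq:scales}, this exceeds $A$ for large $k$.
\end{proof}

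\end{document}
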